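\documentclass[a4paper,reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xR}{\mathbb{R}}
\newcommand{\xC}{\mathbb{C}}
\newcommand{\xN}{\mathbb{N}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dir}{\mathrm{D}}
\newcommand{\Neu}{\mathrm{N}}

\title{\bf A Short Proof of the Boundary Controllability of\\ Two-dimensional Point-Vortex Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammari, Hmidi and Yang showed that point vortices in a bounded multiply connected Lipschitz domain can be controlled by Dirichlet or Neumann data on an arbitrarily small part of the boundary. Time-dependent data realize any collision-free path, and stationary data carry the vortices exactly between the endpoints of disjoint analytic arcs. In this article, we give a shorter, self-contained proof of both theorems. The stationary result comes from an explicit family of antiholomorphic fields, an orthogonal projection and Brouwer's fixed point theorem. No time rescaling or linearization is needed, and the result holds in every prescribed time rather than only in small time.
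\end{abstract}

\tableofcontents

\section{Introduction}

Since Helmholtz~\cite{Helmholtz} and Kirchhoff~\cite{Kirchhoff}, a planar ideal flow with vorticity $\sum_j\kappa_j\delta_{X_j(t)}$ has been described by ordinary differential equations for the positions $X_j$. Acting on the boundary of the fluid adds a potential flow $\nabla\Phi$ to these equations. Ammari, Hmidi and Yang~\cite{AHY} proved that such flows suffice to control the vortices, however small the region of action, and even when $\Phi$ may not depend on time. Our purpose is to prove their controllability theorems by a simpler argument.

\medskip

Potential flows have been a basic tool in the control of ideal fluids since the work of Coron~\cite{Coron}. Glass and Horsin~\cite{GH} moved curves of fluid particles approximately, by extending analytic data to a local harmonic potential and then applying Runge's theorem. Horsin and Kavian~\cite{HK} obtained a related density result for localized Neumann data by duality. For rigid bodies in a perfect fluid, Glass, Kolumb\'an and Sueur~\cite[Section~4]{GKS} passed from approximate to exact controllability by a topological argument of Brouwer type, a device with a long history in control theory. We use all three ideas. In other directions, Dorsz and Glass~\cite{DG} control point vortices with one additional vortex, and Liu, L\"u and Zuazua~\cite{LLZ} study exact interpolation of finitely many points by autonomous flows.

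\medskip

Our standing assumption on the geometry is that of~\cite{AHY}:
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\Omega\subset\xR^2\text{ is a bounded connected Lipschitz domain with boundary components }\Sigma_0,\dots,\Sigma_m,\\
\Sigma_0\text{ is the outer one, and }\Sigma\subset\partial\Omega\text{ is nonempty and relatively open.}
\end{gathered}
\end{equation}
We identify $\xR^2$ with $\xC$, and write $(\cdot,\cdot)$ for the real scalar product of $L^2(\Omega;\xR^2)$.

\subsection{Formulation of the system}

Fix intensities $\kappa_1,\dots,\kappa_N\ne0$ and circulations $\mathscr C_1,\dots,\mathscr C_m$ around the holes. Let $G_\Omega$ be the Dirichlet Green function, $\tilde R_\Omega(X,Y)=G_\Omega(X,Y)-\frac1{2\pi}\ln|X-Y|$ its regular part, and $R_\Omega(X)=\tilde R_\Omega(X,X)$. For $1\le r\le m$, let $W_r\in H^1(\Omega)$ be harmonic, with trace $1$ on $\Sigma_r$ and $0$ on the other components. On the set $\mathcal C_N(\Omega)$ of $N$-tuples $\bm X$ of distinct points of $\Omega$, the controlled system is
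\begin{equation}\label{KR}
\dot X_j=V_j(\bm X)+\nabla\Phi(t,X_j),\qquad 1\le j\le N,
\end{equation}
with the drift
\[
V_j(\bm X)=\sum_{k\ne j}\kappa_k\nabla_X^\perp G_\Omega(X_j,X_k)+\frac{\kappa_j}2\nabla^\perp R_\Omega(X_j)+\sum_{r=1}^m c_r(\bm X)\nabla^\perp W_r(X_j).
\]
The coefficients $c_r(\bm X)$ solve the invertible system $\sum_r(\nabla W_l,\nabla W_r)\,c_r=\mathscr C_l-\sum_k\kappa_kW_l(X_k)$, $1\le l\le m$. Since $W_r$ is harmonic on $\Omega$ and $\tilde R_\Omega$ is harmonic on $\Omega\times\Omega$, \emph{the drift is real-analytic on $\mathcal C_N(\Omega)$}. We use nothing else about it.

\subsection{Boundary control}

As in~\cite{AHY}, $C_c^\infty(\Sigma)$ consists of those restrictions to $\partial\Omega$ of functions in $C_c^\infty(\xR^2)$ that have compact support in $\Sigma$, and $C_{c,0}^\infty(\Sigma)$ is its subspace of zero mean. We work with two real vector spaces of potentials. Each consists of harmonic functions $\Phi\in H^1(\Omega)$ that have a single-valued harmonic conjugate, subject to one boundary condition:
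\begin{itemize}
\item $\Phi\in S^\Dir$ if the trace $f$ of $\Phi$ belongs to $C_c^\infty(\Sigma)$;
\item $\Phi\in S^\Neu$ if $n\cdot\nabla\Phi=g\in C_{c,0}^\infty(\Sigma)$, meaning that $(\nabla\Phi,\nabla\chi)=\int_{\partial\Omega}g\chi\di\sigma$ for all $\chi\in H^1(\Omega)$.
\end{itemize}
The control is the datum $f$ or $g$. From now on \eqref{H} is assumed, and $S$ stands for either $S^\Dir$ or $S^\Neu$.

\subsection{Main results}

We first state the results informally. The precise versions are Theorems~\ref{thm:act} and~\ref{thm:stat}.

\begin{theorem}[Active controllability, informal version]
Every smooth path in $\mathcal C_N(\Omega)$ solves~\eqref{KR} for some potential $\Phi(t)\in S$ depending smoothly on time.
\end{theorem}

This is~\cite[Theorem~2.1]{AHY}. There it has a separate proof, through Green functions, unique continuation and a partition of unity. Here it takes a few lines from the Runge property, which the stationary theorem requires in any case.

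\begin{theorem}[Stationary controllability, informal version]
Given $T>0$ and disjoint analytic arcs parametrized by $[0,T]$, a single potential $\Phi\in S$ carries the vortices exactly from the initial to the final endpoints in time $T$. The motion can be taken as close as we wish to the prescribed one in any $C^k$ norm.
\end{theorem}

This contains~\cite[Theorem~4.1]{AHY}, where the time must be small; see Corollary~\ref{cor}. The proof in~\cite{AHY} rescales time so that the drift becomes a perturbation. It builds a reference potential and $2N$ correctors with the Cauchy--Kovalevskaya theorem, and approximates each of them by admissible potentials. It then interpolates a rapidly convergent Runge sequence into a family that is smooth in the time scale, inverts the linearized endpoint map, and applies the implicit function theorem.

\medskip

We replace this construction by two observations. First, \emph{multiplying the time parameter of an analytic arc by a complex number near $1$} keeps its initial point fixed and moves its final point over a full neighborhood. This supplies the $2N$ degrees of freedom without correctors. Second, \emph{the dilated arcs solve the full vortex system, drift included}, for a local stationary field given by the one-line formula~\eqref{ulambda}. So there is no need to make the drift small. An orthogonal projection then makes all these fields admissible at once, and Brouwer's theorem, which asks only for continuity, selects one that hits the target.

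\medskip

Section~\ref{sec:runge} proves the Runge property. Sections~\ref{sec:act} and~\ref{sec:stat} deduce the active and the stationary theorem, and Appendix~\ref{app} proves the classical criterion for a harmonic conjugate. No result of~\cite{AHY} is used. We do not discuss the optimal control problems of~\cite[Section~5]{AHY}.

\section{Localized Runge approximation}\label{sec:runge}

Call $\psi(Q)$ a \emph{conformal disc} if $Q\subset\xC$ is bounded, open and convex, and $\psi$ is holomorphic and injective near $\overline Q$. Recall that the gradient of a harmonic function is antiholomorphic. The next statement is a form of~\cite[Theorem~3.6]{AHY}. As there, the method is the duality argument of Lax~\cite{Lax} and Malgrange~\cite{Malgrange}; see also~\cite{RS}. We run it in weak form, which avoids normal derivatives of the adjoint solution.

\begin{proposition}\label{prop:runge}
Let $U$ be a finite union of conformal discs $U_j$ whose closures are disjoint and contained in $\Omega$. Every field $u$ that is antiholomorphic near $\overline U$ belongs to the closure of $\{\nabla\Phi|_U:\Phi\in S\}$ in $L^2(U;\xR^2)$.
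\end{proposition}

\begin{proof}
Enlarging the convex sets slightly gives disjoint simply connected open sets $D_j$, with $\overline{U_j}\subset D_j\subset\Omega$ and $D_j\setminus\overline{U_j}$ connected, on which $u$ is antiholomorphic. A locally constant function on $\Omega\setminus\overline U$ is constant on each $D_j\setminus\overline{U_j}$, so it extends to a locally constant function on $\Omega$. Hence $\Omega\setminus\overline U$ is connected. Also $u=\nabla\operatorname{Re}F$ on $D_j$, where $F$ is a primitive of $\bar u$. Cutting off, we get $h\in C_c^\infty(\Omega)$ with $\nabla h=u$ and $\Delta h=0$ near $\overline U$.

Let $v\in L^2(U;\xR^2)$, extended by zero, satisfy $(v,\nabla\Phi)=0$ for all $\Phi\in S$. We must show that $(v,\nabla h)=0$. Take an open round disc $B$ centered on $\Sigma$, so small that it misses $\overline U$ and that $B\cap\partial\Omega$ lies in $\Sigma$ and in a single boundary component. We claim that some $p\in H^1(\Omega)$ has constant trace on $B\cap\partial\Omega$ and satisfies
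\begin{equation}\label{adjoint}
(\nabla p-v,\nabla\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega)\cup C_c^\infty(B).
\end{equation}

\medskip
\noindent\textbf{Neumann case.} By the Riesz representation theorem, choose $p\in H^1(\Omega)$ with $\nabla p-v\perp\nabla H^1(\Omega)$. Then~\eqref{adjoint} holds. Let $g\in C_c^\infty(B)$ have zero mean on $\partial\Omega$, and let $\Phi$ be a harmonic function with Neumann datum $g$. Since $W_r$ is constant on $B\cap\partial\Omega$, we have $(\nabla\Phi,\nabla W_r)=\int_{\partial\Omega}gW_r\di\sigma=0$. So $\Phi\in S^\Neu$ by Lemma~\ref{lem:conj}, and
\[
\int_{\partial\Omega}gp\di\sigma=(\nabla\Phi,\nabla p)=(\nabla\Phi,v)=0 .
\]
As $g$ is arbitrary, $p$ is constant on $B\cap\partial\Omega$.

\medskip
\noindent\textbf{Dirichlet case.} Choose $p_0\in H_0^1(\Omega)$ with $\nabla p_0-v\perp\nabla H_0^1(\Omega)$. Let $\varphi\in C_c^\infty(B)$ satisfy $(\nabla W_r,\nabla\varphi)=0$ for $1\le r\le m$, and let $\Phi$ be harmonic with $\Phi-\varphi\in H_0^1(\Omega)$. Then $(\nabla W_r,\nabla\Phi)=0$ as well, so $\Phi\in S^\Dir$ by Lemma~\ref{lem:conj}, and
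\[
(\nabla p_0-v,\nabla\varphi)=(\nabla p_0,\nabla\Phi)-(v,\nabla\Phi)=0 .
\]
A linear form that vanishes on the common kernel of finitely many others is a combination of them. So there are $a_r\in\xR$ such that $p=p_0-\sum_ra_rW_r$ satisfies~\eqref{adjoint} on $C_c^\infty(B)$. It also does so on $C_c^\infty(\Omega)$, because the $W_r$ are harmonic, and its trace is constant on each boundary component.

\medskip
\noindent\textbf{Conclusion.} Subtract a constant so that the trace of $p$ vanishes on $B\cap\partial\Omega$, and set $p=0$ on $B\setminus\Omega$. Then $p\in H^1(B)$. By~\eqref{adjoint} and Weyl's lemma, $p$ is harmonic in $B$ and in $\Omega\setminus\overline U$. It vanishes on the nonempty open set $B\setminus\overline\Omega$. By analyticity it vanishes on $B$, and then on the connected set $\Omega\setminus\overline U$. Since $\Delta h=0$ on $\overline U$,
\[
(v,\nabla h)=(\nabla p,\nabla h)=-\int_\Omega p\,\Delta h\di X=0.\qedhere
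\]
\end{proof}

\section{Active boundary control}\label{sec:act}

\begin{theorem}[Active controllability]\label{thm:act}
Let $T>0$ and $\bm\Gamma\in C^\infty([0,T];\mathcal C_N(\Omega))$. There are a finite-dimensional subspace $S_0\subset S$ and $\Phi\in C^\infty([0,T];S_0)$ such that $\bm\Gamma$ solves~\eqref{KR}. In particular, the control belongs to $C^\infty([0,T]\times\partial\Omega)$, is supported in a fixed compact subset of $\Sigma$, and has zero mean at each time in the Neumann case.
\end{theorem}

\begin{proof}
Define $A_t:S\to\xR^{2N}$ by $A_t\Phi=(\nabla\Phi(\Gamma_j(t)))_j$. For fixed $t$, apply Proposition~\ref{prop:runge} to small round discs centered at the points $\Gamma_j(t)$ and to fields that are constant near each disc. By the mean value property, $A_t$ has dense range, so it is onto. (The same reasoning appears in~\cite[Proposition~3.7]{AHY}.)

Thus $A_t$ is already onto on some finite-dimensional subspace, and it stays onto there for nearby $t$. By compactness of $[0,T]$, one finite-dimensional subspace $S_0$ serves for all $t$. Restrict $A_t$ to $S_0$, give $S_0$ any scalar product, and take
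\[
\Phi(t)=A_t^*(A_tA_t^*)^{-1}\big(\dot\Gamma_j(t)-V_j(\bm\Gamma(t))\big)_{j=1}^N.\qedhere
\]
\end{proof}

\section{Stationary boundary control}\label{sec:stat}

\begin{theorem}[Stationary controllability]\label{thm:stat}
Let $T>0$, and let $\Gamma_1,\dots,\Gamma_N:[0,T]\to\Omega$ be real-analytic and injective, with nonvanishing derivatives and pairwise disjoint images. For every $k\in\xN$ and $\eta>0$, there are a time-independent potential $\Phi\in S$ and a solution $\bm X$ of~\eqref{KR} on $[0,T]$ such that
\[
\bm X(0)=\bm\Gamma(0),\qquad \bm X(T)=\bm\Gamma(T),\qquad \|\bm X-\bm\Gamma\|_{C^k([0,T])}<\eta .
\]
\end{theorem}

The statement of~\cite[Theorem~4.1]{AHY} follows, with no upper bound on $\varepsilon$.

\begin{corollary}\label{cor}
Let $\gamma_j:[0,L_j]\to\Omega$, $1\le j\le N$, be disjoint regular embedded real-analytic arcs. For every $\varepsilon>0$ there are a stationary potential $\Phi^\varepsilon\in S$ and a solution $\bm X^\varepsilon$ of~\eqref{KR} on $[0,\varepsilon]$ with $X_j^\varepsilon(0)=\gamma_j(0)$ and $X_j^\varepsilon(\varepsilon)=\gamma_j(L_j)$. They can be chosen so that $X_j^\varepsilon(\varepsilon\,\cdot/L_j)\to\gamma_j$ in $C^k([0,L_j])$ as $\varepsilon\to0$, for all $j$ and $k$.
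\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:stat} with $T=\varepsilon$, $\Gamma_j(t)=\gamma_j(L_jt/\varepsilon)$ and $k=\lceil1/\varepsilon\rceil$. Take $\eta$ so small that the error in $C^k([0,L_j])$, after reparametrization, is below $\varepsilon$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:stat} extends to $C^\infty$ arcs. Indeed, such arcs can be approximated in $C^{k+1}$ by polynomial arcs with the same endpoints, and the hypotheses are open in $C^1$. Disjointness is needed to define the field~\eqref{ulambda}, so the question of exchanging two vortices, raised in~\cite[Remark~4.3]{AHY}, is not settled here.
\end{remark}

\noindent\textbf{Strategy of the proof.} We realize each curve of a family $\bm\Gamma^\lambda$ exactly by a local field, project these fields onto the admissible ones, and then choose $\lambda$.

\subsection{Construction of the local dynamics}

Each $\Gamma_j$ extends holomorphically to a complex neighborhood of $[0,T]$. Since it is injective with nonzero derivative on this compact interval, it is injective on a smaller neighborhood. For $\lambda\in\xC^N$ near $\bm1=(1,\dots,1)$, set
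\[
\Gamma_j^\lambda(t)=\Gamma_j(\lambda_jt),\qquad
w_j(t,\lambda)=\dot\Gamma_j^\lambda(t)-V_j(\bm\Gamma^\lambda(t)).
\]
The function $w_j$ is real-analytic in $(t,\operatorname{Re}\lambda,\operatorname{Im}\lambda)$ near $[0,T]\times\{\bm1\}$, so it too extends holomorphically to complex $t$.

Write $Q_r=\{\zeta\in\xC:\dist(\zeta,[0,T])<r\}$, and fix $r>0$ so small that
\begin{itemize}
\item each $\Gamma_j$ is holomorphic and injective on $Q_{2r}$, and the sets $\Gamma_j(Q_{2r})$ are disjoint subsets of $\Omega$;
\item each $w_j$ is continuous on $Q_{3r}\times\{|\lambda-\bm1|<r\}$ and holomorphic in its first variable.
\end{itemize}
Then fix $0<\rho<\min(r,1)$ so small that every $\lambda$ in the closed ball $\Lambda=\{|\lambda-\bm1|\le\rho\}$ satisfies
\begin{equation}\label{rho}
\lambda_j[0,T]\subset Q_{r/2},\qquad \lambda_j^{-1}Q_{2r}\subset Q_{3r},\qquad
\|\bm\Gamma^\lambda-\bm\Gamma\|_{C^k([0,T])}<\eta/2 .
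\end{equation}
For $\lambda\in\Lambda$, define a field $u_\lambda$ on $\bigcup_j\Gamma_j(Q_{2r})$ by
\begin{equation}\label{ulambda}
u_\lambda\big(\Gamma_j(\zeta)\big)=w_j\big(\,\overline{\zeta/\lambda_j}\,,\lambda\big),\qquad \zeta\in Q_{2r}.
\end{equation}
Then $u_\lambda(z)$ is antiholomorphic in $z$ and continuous in $(z,\lambda)$. Taking $\zeta=\lambda_jt$ with $t\in[0,T]$ gives $u_\lambda(\Gamma_j^\lambda(t))=w_j(t,\lambda)$, that is,
\begin{equation}\label{exact}
\dot\Gamma_j^\lambda=V_j(\bm\Gamma^\lambda)+u_\lambda(\Gamma_j^\lambda),\qquad \bm\Gamma^\lambda(0)=\bm\Gamma(0).
\end{equation}

\subsection{Endpoint correction and proof of the theorem}

\noindent\textbf{Projection.} Let $U_j=\Gamma_j(Q_r)$ and $U=\bigcup_jU_j$. By Proposition~\ref{prop:runge}, every $u_\lambda$ lies in the closure of $\{\nabla\Phi|_U:\Phi\in S\}$ in the real Hilbert space $L^2(U;\xR^2)$. The Gram--Schmidt process gives this closure an orthonormal basis $(\nabla\Phi_i)_{i\ge1}$ with $\Phi_i\in S$. Set
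\[
\Phi^{n,\lambda}=\sum_{i=1}^n(u_\lambda,\nabla\Phi_i)_{L^2(U)}\,\Phi_i\in S .
\]
The coefficients are continuous in $\lambda$. The continuous functions $\lambda\mapsto\|\nabla\Phi^{n,\lambda}-u_\lambda\|_{L^2(U)}$ decrease to $0$ as $n\to\infty$, and they do so uniformly on $\Lambda$ by Dini's theorem. The fields are antiholomorphic, so Cauchy's estimates give, for every compact $K\subset U$,
\begin{equation}\label{conv}
e_n:=\sup_{\lambda\in\Lambda}\|\nabla\Phi^{n,\lambda}-u_\lambda\|_{C^k(K)}\longrightarrow0,
\qquad \sup_{\lambda\in\Lambda}\|u_\lambda\|_{C^{k+1}(K)}<\infty .
\end{equation}

Let $\bm X^{n,\lambda}$ solve~\eqref{KR} with potential $\Phi^{n,\lambda}$ and initial value $\bm\Gamma(0)$. By~\eqref{rho}, for some $\delta>0$ all the curves $\bm\Gamma^\lambda$ have their closed $\delta$-neighborhoods in one compact subset of $U_1\times\dots\times U_N\subset\mathcal C_N(\Omega)$. Take for $K$ the union of its $N$ projections. As long as $|\bm X^{n,\lambda}-\bm\Gamma^\lambda|\le\delta$, comparison with~\eqref{exact} and Gronwall's inequality give $|\bm X^{n,\lambda}-\bm\Gamma^\lambda|\le Ce_n$, with $C$ independent of $n$ and $\lambda$. Hence, for large $n$, the solution exists on $[0,T]$, stays in $U_1\times\dots\times U_N$, and depends continuously on $\lambda\in\Lambda$. Differentiating the two equations and using~\eqref{conv} again, we obtain
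\begin{equation}\label{traj}
\sup_{\lambda\in\Lambda}\|\bm X^{n,\lambda}-\bm\Gamma^\lambda\|_{C^k([0,T])}\longrightarrow0 .
\end{equation}

\medskip
\noindent\textbf{Fixed point.} Read the final position in the charts $\Gamma_j$, by setting
\[
E_n(\lambda)=\Big(\tfrac1T\,\Gamma_j^{-1}\big(X_j^{n,\lambda}(T)\big)\Big)_{j=1}^N\in\xC^N .
\]
This map is continuous on $\Lambda$. Since $\Gamma_j^{-1}(\Gamma_j^\lambda(T))=\lambda_jT$, it follows from~\eqref{traj} that $E_n(\lambda)\to\lambda$ uniformly. Fix $n$ so large that $|E_n(\lambda)-\lambda|\le\rho$ on $\Lambda$ and that the supremum in~\eqref{traj} is below $\eta/2$. Then
\[
\lambda\longmapsto\bm1+\lambda-E_n(\lambda)
\]
maps the ball $\Lambda$ continuously into itself. By Brouwer's theorem it has a fixed point $\lambda$. There $E_n(\lambda)=\bm1$, which means $\bm X^{n,\lambda}(T)=\bm\Gamma(T)$. Finally, $\|\bm X^{n,\lambda}-\bm\Gamma\|_{C^k([0,T])}<\eta$ by~\eqref{rho}. Theorem~\ref{thm:stat} therefore holds with $\Phi=\Phi^{n,\lambda}$.\qed

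\appendix

\section{A technical result}\label{app}

We include a proof of the following classical fact, which is also recalled in~\cite[Lemma~3.5]{AHY}.

\begin{lemma}[Harmonic conjugate]\label{lem:conj}
If $\Phi\in H^1(\Omega)$ is harmonic and $(\nabla\Phi,\nabla W_r)=0$ for $1\le r\le m$, then $\Phi$ has a single-valued harmonic conjugate in $\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed polygonal curve in $\Omega$ with right-hand unit normal $\nu$. Let $\chi$ be the convolution of its winding number with a radial mollifier $\theta$ supported in a disc of radius less than $\dist(\gamma,\partial\Omega)$. Then $\nabla\chi=-\theta*(\nu\di s)$ has compact support in $\Omega$, so $\chi$ is constant on each boundary component. Thus $\chi\in H_0^1(\Omega)+\operatorname{span}(1,W_1,\dots,W_m)$. By the hypothesis and the mean value property,
\[
0=(\nabla\Phi,\nabla\chi)=-\int_\gamma(\theta*\nabla\Phi)\cdot\nu\di s=-\int_\gamma\nabla\Phi\cdot\nu\di s .
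\]
So the closed form $\partial_x\Phi\di y-\partial_y\Phi\di x$ has no periods, and any primitive of it is a conjugate of $\Phi$.
\end{proof}

\end{document}
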